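\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem*{TheoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Matching duality and the central geometry of ghor algebras}
\author{Claude}
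\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a corrected form of the theorem of Baur and Beil on the center of a ghor algebra, its Krull dimension, and its noetherian localizations. The proof rests on Egerv\'ary's duality theorem for bipartite matchings, and needs no geodesic hypothesis. The theorem as originally stated is false in two respects: simple matchings need not determine the algebra, and the cycle algebra need not depict the center. We give a geodesic counterexample to each, and determine exactly when the original statement holds.
\end{abstract}

\maketitle

\section{Introduction}

On a torus, a cancellative dimer algebra is an endomorphism ring over a three dimensional toric center \cite{Br,D}, and ghor algebras were devised to treat the non-cancellative case \cite{B1,B2,B4}. Baur and Beil \cite{BB} carried this theory to the surface $\Sigma$ glued from a $2N$-gon. Their main theorem (Theorems A--C of \cite{BB}, collected in \cite[Theorem 2.10]{BB2}) concerns ghor algebras that are `geodesic'. It identifies the center, asserts that the cycle algebra depicts it, computes its Krull dimension, and shows that noetherian central localizations are endomorphism rings. The argument goes through subdivisions of the quiver into columns and pillars, a homotopy that rotates an arrow, explicit chains of primes, and the general theory of depictions.

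In this article we give a proof that uses none of these, and applies to every ghor algebra on $\Sigma$. \emph{We do not prove the theorem verbatim, because as printed it is false} (Theorem D).\footnote{Statements, definitions, and numbering are those of the arXiv version of \cite{BB}. We have not compared the text of the journal version.} Two corrections are needed. First, paths must be labeled by all perfect matchings, as the wording of \cite[Theorem A]{BB} suggests, and not only by the simple ones, as in the body of that paper. Second, the surjectivity required of a depiction holds only under an extra condition. In both cases we determine exactly when the printed statement is true.

Let $A = kQ/\ker\eta$ be any ghor algebra on $\Sigma$, and let $\bar\eta$ be the labeling of paths by perfect matchings (see Section \ref{prelim}). Set
$$R := k\left[\cap_{i \in Q_0}\bar\eta(e_iAe_i)\right], \qquad S := k\left[\cup_{i\in Q_0}\bar\eta(e_iAe_i)\right].$$
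The ring $S$ is the \emph{cycle algebra} of $A$.

\begin{TheoremA} \emph{(Proposition \ref{center}.)} The center of $A$ is isomorphic to $R$.
\end{TheoremA}

The ring $R$ is often nonnoetherian. Its geometry is compared to that of $S$ through the following notion from \cite{B3}.

\begin{Definition}
A finitely generated overring $S$ of a domain $R$ \emph{depicts} $R$ if $\Spec S \to \Spec R$ is surjective, and the two sets
\begin{equation}\label{U}
\{\n\in\Max S \mid R_{\n\cap R} = S_\n\}, \qquad \{\n\in\Max S\mid R_{\n\cap R}\text{ is noetherian}\}
\end{equation}
are equal and nonempty.
\end{Definition}

\begin{TheoremB} \emph{(Theorems \ref{local}, \ref{dim}; Proposition \ref{onto}; Corollary \ref{genus one}.)}
\begin{enumerate}
\item The sets \eqref{U} are equal, open, and dense. Moreover, $S$ depicts $R$ if and only if
\begin{equation}\tag{$*$}\label{star}
\text{for all monomials $g,h\in R$ with $h\in gS$, some power of $h$ lies in $gR$.}
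\end{equation}
This condition always holds if $N\le 3$.
\item $\dim R=\dim S=N+1=\operatorname{rank}H_1(\Sigma)+1$.
\end{enumerate}
\end{TheoremB}

\begin{TheoremC} \emph{(Theorems \ref{local}, \ref{endo}.)} Let $\m\in\Max R$, and suppose $R_\m$ is noetherian. Then $\m$ lifts to a unique point of the open dense set \eqref{U}, and for each $i\in Q_0$,
$$A_\m := A\otimes_R R_\m\cong\End_{R_\m}(A_\m e_i).$$
\end{TheoremC}

Let $\tau$, $R_\tau$, $S_\tau$ be defined like $\eta$, $R$, $S$, but with simple matchings only. These are the objects used in the body of \cite{BB}.

\begin{TheoremD} \emph{(Corollary \ref{simple}; Examples \ref{ex1}, \ref{ex2}.)}
\begin{enumerate}
\item If $\ker\tau=\ker\eta$, then Theorems A--C hold with $R_\tau$, $S_\tau$ in place of $R$, $S$. Otherwise $R_\tau$ and $S_\tau$ have dimension at most $N$, and $R_\tau$ is not the center of $A$.
\item There is a geodesic ghor algebra on a torus with $\ker\tau\ne\ker\eta$.
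\item There is a geodesic ghor algebra on a smooth genus $2$ surface with $\ker\tau=\ker\eta$, whose center is nonnoetherian and is not depicted by its cycle algebra.
\end{enumerate}
\end{TheoremD}

Thus Theorems A--C contain every case in which the main theorem of \cite{BB} is true. Their proofs occupy Sections \ref{bridge} and \ref{central}; Section \ref{examples} is needed only for Theorem D.

Three ideas are retained from \cite[Lemmas 4.2, 4.8, 4.12]{BB}: testing noetherianity on powers of monomials, inverting the unit cycle, and writing homomorphisms as multiplications. The combinatorial tools are classical. Bipartite matching theory was applied to dimer algebras by Broomhead \cite{Br}, the rounding in Lemma \ref{root} is a standard device for flows, and flipping a matching along a directed cut goes back at least to Propp \cite{Pr}.

\section{Preliminary definitions}\label{prelim}

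Throughout, $k$ is an algebraically closed field and $N\ge2$. The surface $\Sigma$ is a $2N$-gon with opposite sides, and all corners, identified. It is a closed orientable surface of genus $\lfloor N/2\rfloor$, with two points pinched together if $N$ is odd, and $H_1(\Sigma)\cong\Z^N$. Paths are composed from right to left.

\begin{Definition}
A \emph{dimer quiver} is a finite quiver $Q$ embedded in $\Sigma$ whose complement is a union of open discs, the \emph{faces}, each bounded by an oriented cycle, its \emph{unit cycle}. (A pinch point is thus a vertex.) A \emph{perfect matching} is a set $x$ of arrows that meets each unit cycle exactly once. It is \emph{simple} if $Q\setminus x$ is strongly connected. We write $\cP$ for the set of perfect matchings. As in \cite{BB}, we assume that every arrow lies in one.
\end{Definition}

Color a face black or white according as its unit cycle runs counterclockwise or clockwise. Every arrow lies on one black and one white face, so the arrows are the edges of a connected bipartite graph $\Gamma$ whose nodes are the faces. The elements of $\cP$ are the perfect matchings of $\Gamma$. If the edges of a cycle $\gamma$ of $\Gamma$ lie alternately in and out of $x\in\cP$, then the symmetric difference $x\triangle\gamma$ is in $\cP$; we call it the \emph{flip} of $x$ along $\gamma$.

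\begin{Notation}
A \emph{chain} is an element $z\in\Z^{Q_1}$. It goes \emph{from $i$ to $j$} if its boundary is $j-i$, and is \emph{closed} if its boundary is zero. We regard paths as chains, and in sums of chains a face $f$ stands for its unit cycle. The \emph{label} of $z$ is the Laurent monomial
$$\bar z:=\prod_{x\in\cP}x^{x(z)},\qquad\text{where } x(z):=\sum_{a\in x}z_a.$$
Every face has label $\sigma:=\prod_{x\in\cP}x$. The label of an arrow is squarefree and is not $1$. We say that $x$ \emph{avoids} a path $p$ if it contains no arrow of $p$, that is, if $x\nmid\bar p$.
\end{Notation}

A nonnegative chain from $i$ to $j$ is the sum of a path from $i$ to $j$ and some cycles. A nonnegative closed chain with connected support is a single cycle, based at any vertex that it visits.

\begin{Definition}
Let $\eta:kQ\to M_{|Q_0|}(k[\cP])$ be the algebra homomorphism that sends a path $p$ from $i$ to $j$ to $\bar p\,e_{ji}$, and write $\bar\eta(p)=\bar p$. The \emph{ghor algebra} of $Q$ is $A:=kQ/\ker\eta$. The map $\tau$ is $\eta$ followed by the substitution $\rho$ that sends each non-simple matching to $1$.
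\end{Definition}

We identify $e_jAe_i$ with the span $A_{ji}\subset k[\cP]$ of the labels of the paths from $i$ to $j$. Then $R=\cap_iA_{ii}$ is spanned by monomials. Also $S=k[M]$, where $M$ is the monoid generated by the labels of cycles. It is finitely generated, since the cycles that visit no vertex twice suffice.

Every vertex lies on a face, so $\sigma\in R$. If a cycle $w$ visits every vertex, then other cycles can be inserted into it, so $\bar wS\subseteq R$. The sum of all $\nu$ faces of $Q$ is such a cycle, whence
\begin{equation}\label{conductor}
\sigma^\nu S\subseteq R.
\end{equation}

\section{From topology to algebra: duality and alternating cycles}\label{bridge}

We use Egerv\'ary's theorem in the following form \cite[Chapter 17]{Sch}.
\begin{quote}
\emph{Let a finite bipartite graph have a perfect matching, and integer edge weights $z_a$. The least weight of a perfect matching equals the largest value of $\sum_f n_f$ over integer node weights $n_f$ such that $n_f+n_{f'}\le z_a$ for each edge $a$ with ends $f,f'$.}
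\end{quote}

\begin{Lemma}\label{duality}
Let $z$ be a chain whose label is a polynomial.
\begin{itemize}
\item[(i)] If $z$ goes from $i$ to $j$, then $\bar z\in\bar pM$ for some path $p$ from $i$ to $j$. In particular, $\bar z\in M$ if $z$ is closed.
\item[(ii)] If $\bar z=1$, then $z$ is an integer combination of faces.
\end{itemize}
\end{Lemma}

\begin{proof}
We have $x(z)\ge0$ for all $x\in\cP$. Egerv\'ary's theorem for $\Gamma$ therefore gives integers $n_f$ with $\sum n_f\ge0$ and $u:=z-\sum n_ff\ge0$. Lowering one $n_f$, we may assume $\sum n_f=0$. Then $u$ has the same label and boundary as $z$. Decomposing $u$ into a path and cycles gives (i). If $\bar u=1$, then $u=0$, which gives (ii).
\end{proof}

In particular, divisibility in $M$ is the same as divisibility in $k[\cP]$.

\begin{Lemma}\label{root}
Let $g\in M$ with $\sigma\nmid g$, and let $u$ be a cycle with $\bar u=g^n$, $n \geq 1$. Then $g$ is the label of a nonnegative closed chain that uses only arrows of $u$.
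\end{Lemma}

\begin{proof}
Write $g=\bar z$ with $z$ closed. By Lemma \ref{duality}.ii, $u-nz=\sum n_ff$. Set
$$z':=z+\sum_{f\text{ black}}\lfloor n_f/n\rfloor f+\sum_{f\text{ white}}\lceil n_f/n\rceil f.$$
Then $|z'_a-u_a/n|<1$ for each arrow $a$, so $z'$ is nonnegative and vanishes off $u$. Its label is $g\sigma^\ell$ for some $\ell \in \Z$. A matching that does not divide $g$ avoids $u$, hence also $z'$, and so $\ell=0$.
\end{proof}

\begin{Proposition}\label{center}
The center of $A$ is isomorphic to $R$. The group $G$ of labels of closed chains is isomorphic to $\Z^{N+1}$, and
$$R[\sigma^{-1}]=S[\sigma^{-1}]=k[G].$$
\end{Proposition}

\begin{proof}
An element of $\eta(A)$ commutes with the vertices if and only if it is diagonal. It then commutes with an arrow if and only if its entries at the head and tail agree. Since $Q$ is connected, the center consists of the scalar matrices with entry in $\cap_iA_{ii}=R$.

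By Lemma \ref{duality}.ii, the label of a closed chain is a power of $\sigma$ exactly when the chain is a combination of faces. Thus $G/\langle\sigma\rangle\cong H_1(\Sigma)\cong\Z^N$, and so $G\cong\Z^{N+1}$. Each element of $G$ lies in $\sigma^{-n}M$ for some $n$, by Lemma \ref{duality}.i. Together with \eqref{conductor}, this gives the last claim.
\end{proof}

The next two propositions are used only for Theorem C. They show that a matching which avoids a given path can be altered so as to avoid more.

\begin{Proposition}\label{reach}
Let $p$ be a path with tail $l$, and let $t\ne1$ be a monomial of $R$ such that $\sigma\nmid t\bar p$. Then there is an $x\in\cP$ with $x\nmid t\bar p$ such that every vertex has a path to $l$ in $Q\setminus x$.
\end{Proposition}

\begin{proof}
Choose $x\nmid t\bar p$ so that the set $U$ of vertices with a path to $l$ in $Q\setminus x$ is as large as possible. Assume to the contrary that $U\ne Q_0$. Call an arrow \emph{crossing} if it enters or leaves $U$.

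Every arrow entering $U$ lies in $x$. A unit cycle therefore has either no crossing arrow, or exactly two: one that enters and is in $x$, and one that leaves and is not. Hence the crossing arrows form a nonempty disjoint union of alternating cycles of $\Gamma$. Furthermore, $p$ contains at most one crossing arrow, and a cycle with label $t$ contains none.

Suppose there are at least two alternating cycles, and flip $x$ along one that contains no arrow of $p$. The new matching does not divide $t\bar p$. It agrees with $x$ on the arrows inside $U$, and omits an arrow entering $U$. This enlarges $U$, which is impossible. So there is just one alternating cycle $\gamma$.

Since $t\in R$, there are cycles $c$ inside $U$ and $c'$ outside $U$, both with label $t$. By Lemma \ref{duality}.ii, $c-c'=\sum n_ff$. This chain vanishes on the edges of $\gamma$, so $n_f$ takes a single value $n$ on the black nodes of $\gamma$, and $-n$ on the white ones. The sum of all black faces equals the sum of all white faces, so we may assume $n=0$. Each face not on $\gamma$ has all its vertices in $U$, or none. Whence $c$ is a combination of the faces inside $U$, and $t$ is a power of $\sigma$. This contradicts $t\ne1$ and $x\nmid t$.
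\end{proof}

\begin{Proposition}\label{cycle}
If some perfect matching avoids a path $p$, then some perfect matching avoids both $p$ and a nontrivial cycle.
\end{Proposition}

\begin{proof}
Let $\Pi$ be the set of perfect matchings that avoid $p$. Assume to the contrary that $Q\setminus x$ is acyclic for each $x\in\Pi$. We will sweep $p$ across the whole surface, contradicting $\pi_2(\Sigma)=0$.

Regard a set $Y$ of faces as a $2$-chain, oriented by $\Sigma$, so that $\partial Y$ is the sum of its black faces minus the sum of its white faces. Let $Y\ne\emptyset$, and let $q,r$ be paths with a common tail and a common head. Call an arrow \emph{inner} if it is not on $q$ and both its faces are in $Y$. Call $(Y,q,r)$ a \emph{lens} if
\begin{itemize}
\item $q-r=\partial Y$;
\item some $x\in\Pi$ avoids $q$ and $r$ (so neither path repeats a vertex); and
\item no arrow of $p$ is inner.
\end{itemize}
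Inner arrows then lie on neither $q$ nor $r$. Any other arrow of a black face of $Y$ lies on $q$, and any other arrow of a white face of $Y$ lies on $r$. Say that the lens \emph{lifts} if lifts of $q$ and $r$ to the universal cover, with a common tail, differ by the boundary of a finite $2$-chain that projects to $Y$.

We claim that every lens lifts. Applied to the lens $(\{\text{all faces}\},p,p)$, this yields a nonzero $2$-cycle in the universal cover. But $\Sigma$ is homotopy equivalent to a closed surface of positive genus, or to the wedge of one with a circle. Its universal cover is thus a contractible $2$-complex, and has no such cycle.

We prove the claim by induction on the number of inner arrows. Fix $x$ as in the definition. The arrows of $x$ on faces of $Y$ are inner, and so they join the faces of $Y$ in pairs, which we call \emph{tiles}. Let $D$ be the directed graph on the tiles with one arc for each inner arrow not in $x$, from the tile of its black face to the tile of its white face.

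(i) Suppose $D$ is not strongly connected. Split $Y$ into nonempty unions of tiles $Y_1$, $Y_2$ with no arc from $Y_1$ to $Y_2$. An arrow with its black face in $Y_1$ and its white face outside $Y_1$ is not inner, and so lies on $q$. Thus the chain $q':=q-\partial Y_1$ is nonnegative. It contains no arrow of $x$, so by acyclicity it is a path. Now $(Y_1,q,q')$ and $(Y_2,q',r)$ are lenses, and the inner arrows of each form a proper subset of those of $(Y,q,r)$. Both lift, and we add the two $2$-chains.

(ii) Suppose $D$ has one node and no arcs. Let $ap_1$ and $ap_2$ be the black and white unit cycles of the tile, with $a\in x$. The path $p_1$ is nontrivial, or else $p_2$ would be trivial by acyclicity, and the tile would be a sphere. All arrows of $p_1$ lie on $q$, and $q$ repeats no vertex, so $p_1$ is a subpath of $q$. Hence $r$ is obtained from $q$ by replacing $p_1$ with $p_2$, and the lens lifts.

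(iii) Suppose $D$ is strongly connected and has an arc. Then each tile lies on a directed cycle of $D$, which gives an alternating cycle of inner arrows. Flipping $x$ if necessary, we see that each inner arrow is avoided by some member of $\Pi$ that also avoids $q$ and $r$.

We may assume that the common head $v$ of $q$ and $r$ lies on a face of $Y$. Indeed, otherwise $Y$ is not the set of all faces, so $\partial Y\neq 0$ and the paths are nontrivial. Their last arrows lie on no face of $Y$, hence coincide, and deleting this arrow changes neither the inner arrows nor whether the lens lifts.

Let $b$ be an arrow with tail $v$ on a face of $Y$. It lies on neither $q$ nor $r$, so it is inner. Then $(Y,bq,br)$ is a lens with one inner arrow fewer. It lifts, and therefore so does $(Y,q,r)$.
\end{proof}

\section{The center and its noetherian localizations}\label{central}

\subsection{The noetherian locus}

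Let $\mathfrak p$ be a prime of $R$, and let $F$ be the monoid of monomials in $R\setminus\mathfrak p$. Choose $t_0\in F$ divisible by as many variables as possible, and let $X\subseteq\cP$ be the set of the remaining variables. Write $\deg_X$ for the total degree in $X$. Then $\deg_X$ vanishes on $F$, and every monomial with $\deg_X=0$ divides a power of $t_0$.

\begin{Theorem}\label{local}
For $\m\in\Max R$, the following are equivalent:
\begin{itemize}
\item[(a)] $R_\m$ is noetherian;
\item[(b)] $S\subseteq R[t^{-1}]$ for some monomial $t\in R\setminus\m$;
\item[(c)] there is a unique $\n\in\Max S$ over $\m$, and $R_\m=S_\n$.
\end{itemize}
Consequently, the two sets \eqref{U} are equal, open, and dense.
\end{Theorem}

\begin{proof}
Condition (b) says that $R[t^{-1}]=S[t^{-1}]$, so (b) $\Rightarrow$ (c) $\Rightarrow$ (a).

Suppose (a) holds. If $\sigma\notin\m$, take $t=\sigma$. So suppose $\sigma\in\m$, and define $F$, $t_0$, $X$ using $\mathfrak p=\m$. By \eqref{conductor}, $SR_\m\subseteq\sigma^{-\nu}R_\m$ is a finite $R_\m$-module. This has two consequences.

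First, some prime of $S$ lies over $\m$. It omits $t_0$, hence every $g\in M$ with $\deg_Xg=0$. Thus $X\ne\emptyset$ since $\sigma\in\m$, and every monomial of $R$ with $\deg_X=0$ is in $F$.

Second, each $g\in M$ satisfies an equation $r_0g^d=r_1g^{d-1}+\dots+r_d$ with $r_n\in R$ and $r_0\notin\m$. Some monomial $s$ of $r_0$ is in $F$, and $sg^d$ occurs in some $r_ng^{d-n}$ with $n\ge1$. Whence $sg^n\in R$, and so $(sg)^n\in R$.

Fix $i\in Q_0$. We claim that each $g\in M$ lies in $A_{ii}[F^{-1}]$, and induct on $\deg_Xg$. Replacing $g$ by $sg$, we may assume that $g^n\in R$. Let $u$ be a cycle at $i$ with label $g^n$.

If $\deg_Xg=0$, then $g^n\in F$ and $\sigma\nmid g$. Adding to $u$ the chain of Lemma \ref{root} gives a cycle at $i$ with label $g^{n+1}$. Thus $g=g^{n+1}/g^n\in A_{ii}[F^{-1}]$.

If $\deg_Xg>0$, let $aq$ be the shortest initial subpath of $u$ with positive $X$-degree, where $a$ is an arrow. Since $\bar a$ is squarefree and divides $g^n$, it divides $g$. Also $\bar q$ divides some $t_0^m$. Thus $t_0^mg/\overline{aq}$ is a polynomial, and is the label of a chain from the head of $a$ to $i$. By Lemma \ref{duality}.i,
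$$t_0^mg=\overline{paq}\cdot g',$$
where $paq$ is a cycle at $i$ and $g'\in M$. Since $\deg_Xg'<\deg_Xg$, the claim follows.

A common denominator $t\in F$, for all vertices $i$ and the finitely many generators of $M$, now satisfies (b).

Finally, $\n\cap R$ is maximal for each $\n\in\Max S$, since $S/\n=k$. Both sets \eqref{U} are therefore the union of the open sets $\{t\ne0\}$, over the monomials $t\in R$ with $S\subseteq R[t^{-1}]$. One such monomial is $\sigma$, and $\Max S$ is irreducible.
\end{proof}

\begin{Proposition}\label{onto}
The map $\Spec S\to\Spec R$ is surjective, and so $S$ depicts $R$, if and only if \eqref{star} holds.
\end{Proposition}

\begin{proof}
If $h\in gS$ but no power of $h$ is in $gR$, then some prime of $R$ contains $g$ and omits $h$. No prime of $S$ lies over it.

Conversely, suppose \eqref{star} holds, and let $\mathfrak p\in\Spec R$. A monomial of $R$ with $\deg_X=0$ divides a power of $t_0$ in $S$, hence also in $R$, and so it is in $F$. Thus $\mathfrak p$ contains exactly those monomials of $R$ that involve $X$. Let $H$ be the group generated by $F$. Setting the variables in $X$ to zero defines a homomorphism $S\to k[G]$ that takes $R$ onto $k[F]$, and $\mathfrak p$ is the preimage of a prime of $k[H]$. This prime lifts to $k[G]$, since $k[G]$ is a free $k[H]$-module. The preimage in $S$ of the lift lies over $\mathfrak p$.
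\end{proof}

\begin{Corollary}\label{genus one}
If $N\le3$, then $S$ depicts $R$.
\end{Corollary}

\begin{proof}
Let $g\ne1$ and $h\in gS$ be monomials of $R$. If $\sigma\mid h$, then $h^{\nu+1}/g\in R$ by \eqref{conductor}. So suppose $\sigma\nmid h$. At each vertex $i$, choose cycles $c_i$, $d_i$ with labels $g$, $h$. If their union is connected, then their sum $w$ is a cycle through every vertex, and $h^n/g\in\bar wS\subseteq R$ for large $n$.

Otherwise, choose $i,j$ in different components, where that of $j$ contains no pinch point. The cycle $c_j$ is homologous to $c_i$, which is disjoint from $d_j$. Thus $c_j$ and $d_j$ have intersection number zero. The genus is one, so their classes are linearly dependent: $g^m=h^n\sigma^\ell$ with $(m,n)\ne(0,0)$. Here $\ell=0$ since $\sigma\nmid h$, and so we may take $m,n\ge1$. Then $h^n\in gR$.
\end{proof}

\subsection{Krull dimension}

\begin{Theorem}\label{dim}
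$\dim R=\dim S=N+1$.
\end{Theorem}

\begin{proof}
By Proposition \ref{center}, both rings localize to the Laurent polynomial ring $k[G]$ in $N+1$ variables. This gives the lower bound. It also gives the upper bound, since the dimension of any domain over $k$ is at most its transcendence degree.
\end{proof}

\begin{Corollary}\label{simple}
If $\ker\tau=\ker\eta$, then $\rho$ is an isomorphism $S\to S_\tau$ that takes $R$ onto $R_\tau$. Otherwise $R_\tau$ and $S_\tau$ have dimension at most $N$.
\end{Corollary}

\begin{proof}
The elements of $G$ are exactly the ratios of labels of two paths with the same ends. Thus $\ker\tau=\ker\eta$ if and only if $\rho$ is injective on $G$. In that case $\rho$ is injective on $k[G]\supseteq S$, and the claim follows. Otherwise $\rho(G)$ has rank at most $N$, and $R_\tau\subseteq S_\tau\subseteq k[\rho(G)]$.
\end{proof}

\subsection{Endomorphism rings}

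\begin{Theorem}\label{endo}
Let $\m\in\Max R$ with $R_\m$ noetherian, and let $i\in Q_0$. Then left multiplication is an isomorphism $A_\m\to\End_{R_\m}(A_\m e_i)$.
\end{Theorem}

\begin{proof}
We have $A_\m e_i=\bigoplus_j(A_{ji})_\m$. The ratio of any two monomials of $A_{li}$ lies in $G\subset\Frac R$. Hence each homomorphism $(A_{li})_\m\to(A_{ji})_\m$ is multiplication by a unique $h\in\Frac k[\cP]$, and we must show that $h\in(A_{jl})_\m$.

After multiplying $h$ by an element of $R\setminus\m$, we may assume that $h\bar q\in A_{ji}$ for the finitely many paths $q$ from $i$ to $l$ that repeat no vertex. Then $h$ is a Laurent polynomial. Each of its monomials $g$ is the label of a chain from $l$ to $j$, and $g\bar q$ is a polynomial for all such $q$.

Let $t$ be as in Theorem \ref{local}.b. If $gt^n$ is a polynomial for some $n$, then by Lemma \ref{duality}.i it lies in $A_{jl}S\subseteq(A_{jl})_\m$, as required. So assume otherwise, and let $-m<0$ be the least exponent in $g$ of a variable not dividing $t$. For large $n$, the monomial $gt^n\sigma^m$ is a polynomial, and so is the label of a path times an element of $M$. Since $M\subset R[t^{-1}]$, we may increase $n$ so that
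$$gt^n\sigma^m=\bar p$$
for a path $p$ from $l$ to $j$. By the choice of $m$, we have $\sigma\nmid t\bar p$.

If $t\ne1$, set $t':=t$. If $t=1$, then $R=S$, and we let $t'$ be the label of the cycle given by Proposition \ref{cycle}. In either case $1\ne t'\in R$ and $\sigma\nmid t'\bar p$. By Proposition \ref{reach}, there is a matching $x\nmid t\bar p$ that avoids a path $q$ from $i$ to $l$, and we may assume that $q$ repeats no vertex. But then $x$ has exponent $-m$ in the polynomial $g\bar q$, a contradiction.
\end{proof}

\section{Two geodesic counterexamples}\label{examples}

We recall \cite[Definition 2.6]{BB}. A cycle $p$ is \emph{geodesic} if no cyclic permutation of a representative of $p\in A$ has a nontrivial contractible cycle as a subpath. Let $\varepsilon_1,\dots,\varepsilon_N\in H_1(\Sigma)$ be the classes of the segments that join the midpoints of opposite sides of the polygon. Then $A$ is \emph{geodesic} if each class $\pm\varepsilon_j$ contains a geodesic cycle that belongs to a family of geodesic cycles, one at each vertex, no two of which cross transversely.

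A nontrivial contractible cycle has label $\sigma^\ell$ with $\ell\ge1$. Hence any cycle that is avoided by a perfect matching is geodesic (compare \cite[Lemma 2.6]{BB2}). If such a cycle visits every vertex and does not cross itself, then its cyclic permutations supply the required family.

\begin{Example}\label{ex1}
Triangulate the torus $\mathbb R^2/\Z^2$ by three straight loops $a,b,c$ at one vertex, with classes
$$[a]=(-1,1),\qquad[b]=(-2,1),\qquad[c]=(3,-2).$$
This is possible since the classes sum to zero and any two form a basis. Let $Q$ be obtained by placing a second vertex in the middle of $c$. The perfect matchings are the four single arrows, and only $\{a\}$ and $\{b\}$ are simple.

The cycles
$$ca^2,\qquad cb^2,\qquad ca^3,\qquad cbcb^2$$
have classes $(1,0)$, $(-1,0)$, $(0,1)$, $(0,-1)$. Each visits both vertices, and is avoided by $\{a\}$ or $\{b\}$. Each is the staircase approximation, in two of the loops, of a straight closed curve of primitive class, and so does not cross itself. Thus $A$ is geodesic.

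However, $\rho(\bar c)=1$, so $\ker\tau\ne\ker\eta$. Here $R_\tau=S_\tau$ is a polynomial ring in two variables, whereas the center of $A$ has dimension $3$. This contradicts Proposition 3.9, Corollary 3.14, and Theorems A and B.2 of \cite{BB}.
\end{Example}

A more demanding definition of `geodesic' could exclude Example \ref{ex1}. The next example shows that securing $\ker\tau=\ker\eta$ is not enough.

\begin{Example}\label{ex2}
Let $Q$ have loops $a,b$ at vertex $1$, loops $c,d$ at vertex $2$, and arrows $r_j:1\to2$ and $s_j:2\to1$ for $j=1,2,3$. Attach six faces:
$$\text{black: }\ s_1r_1a,\ \ s_2cr_2,\ \ s_3dr_3b;\qquad\text{white: }\ s_1dcr_1,\ \ s_2r_2b,\ \ s_3r_3a.$$
Write $+$ and $-$ for the outgoing and incoming ends of a loop. At each vertex the corners of the faces close up into one circle, with cyclic orders
\begin{align*}
1:&\quad a^-,\ r_1,\ s_1,\ a^+,\ s_3,\ b^+,\ s_2,\ r_2,\ b^-,\ r_3;\\
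2:&\quad r_1,\ s_1,\ d^-,\ s_3,\ r_3,\ d^+,\ c^-,\ s_2,\ r_2,\ c^+.
\end{align*}
We obtain a smooth orientable surface of Euler characteristic $2-10+6=-2$, that is, of genus $2$. There are eleven perfect matchings: the eight that choose one of $r_j,s_j$ for each $j$, and
$$x_1=\{a,d,r_2\},\qquad x_2=\{a,d,s_2\},\qquad x_3=\{a,b,c\}.$$

(i) \emph{We have $\ker\tau=\ker\eta$.} Only $\{r_1,r_2,r_3\}$ and $\{s_1,s_2,s_3\}$ are not simple. On a closed chain both take the same value, namely the average of the values of the simple matchings $\{r_1,r_2,s_3\}$ and $\{s_1,s_2,r_3\}$. Thus $\rho$ is injective on $G$.

(ii) \emph{$S$ does not depict $R$, and $R$ is nonnoetherian.} The monomials
$$\bar a=\overline{dc}=x_1x_2x_3,\qquad\bar b=\bar c=x_3$$
are in $R$, and $\bar a=\bar b\,\bar d\in\bar bS$. A cycle at vertex $1$ whose label involves only $x_1,x_2,x_3$ is a word in $a$ and $b$, so its label has at least as many factors $x_3$ as $x_1$. Hence $\bar a^n/\bar b\notin R$ for all $n$. By Proposition \ref{onto}, $\Spec S\to\Spec R$ is not surjective. If $R$ were noetherian, then $S$ would be finite over $R$ by \eqref{conductor}, and the map would be surjective.

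(iii) \emph{$A$ is geodesic.} Let $\alpha,\beta,\lambda,\mu$ be the classes of $a$, $b$, $s_3r_1$, $s_2r_3$. The cyclic orders show that the only crossings among these four cycles are of $s_3r_1$ with $a$, and of $s_2r_3$ with $b$, once each and with the same sign. Orient the surface so that $\lambda\cdot\alpha=\mu\cdot\beta=1$; the four classes then form a symplectic basis. Consider the cycles
$$\begin{array}{c|cccc}
j&1&2&3&4\\ \hline
\gamma_j&s_3r_1b&s_3r_1a&s_2r_1a&a\\
\gamma_j'&s_1dr_3a&s_1r_3a&s_1r_2b&s_1r_1\\
{[\gamma_j]}&\lambda+\beta&\lambda+\alpha&\lambda+\mu+2\alpha&\alpha
\end{array}$$
Each $\gamma_j+\gamma_j'$ is a sum of faces, so $[\gamma'_j]=-[\gamma_j]$. The classes $[\gamma_j]$ form a basis with $[\gamma_i]\cdot[\gamma_j]=1$ for $i<j$. So do the classes $\varepsilon_j$ of the octagon, whose segments cross at its center. Every automorphism of the homology of a closed oriented surface that preserves the intersection form is induced by a homeomorphism \cite[Theorem 6.4]{FM}. We may therefore identify our surface with $\Sigma$ so that $[\gamma_j]=\varepsilon_j$.

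The cycle $\gamma_4'$ is avoided by $x_3$, and each of the other seven by one of the first eight matchings. None crosses itself: each passes a vertex at most twice, and if twice, then one of the two passages is a corner of a face. All but $\gamma_4$ visit both vertices. For $\gamma_4$, use the disjoint geodesic cycles $a$ and $dc$.

Thus Lemma 4.4 and Theorem B.1 of \cite{BB} fail for $A$. This algebra also satisfies the later definition \cite[Definition 2.3]{BB3}, which asks for a covering family in the class of each cycle without cyclic subpaths. Such a cycle is either a loop, which is disjoint from the loops at the other vertex, or some $s_ir_j$, which visits both vertices and is avoided by $x_3$.
\end{Example}

\end{document}
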